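\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amsthm,amssymb,stmaryrd}
\usepackage[round,authoryear]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathcal Z}
\newcommand{\W}{\mathcal W}
\newcommand{\T}{\mathsf T}
\newcommand{\F}{\mathrm F}
\newcommand{\xs}{x_\star}
\newcommand{\tn}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\title{Phase Retrieval Meets Complexity Theory:\\ Stable Recovery Is Hard Without an Anchor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The convex relaxation of Bahmani and Romberg solves phase retrieval under a weak small-ball condition, provided that an oracle supplies an \emph{anchor vector} correlated with the signal. We show that this oracle cannot be replaced by an efficient algorithm. We construct systems of $O(N)$ measurements of $\C^N$ that determine \emph{every} signal with a dimension-free stability constant, and on which the relaxation succeeds from any sufficiently good anchor. Assuming the randomized Gap Exponential Time Hypothesis, recovering a signal from such measurements takes time $2^{\Omega(\sqrt N)}$, even when the noise is far below the stability threshold. Finding a vector with any fixed positive correlation with the signal takes time $2^{N^{\Omega(1)}}$. The same bounds hold for exact data if the stability constant may be polylogarithmic, and the problem is NP-hard under randomized reductions if it may be polynomial. Thus well-posedness of phase retrieval does not imply tractability.
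\end{abstract}

\section{Introduction}

Suppose that an unknown vector $\xs\in\C^N$ is observed through the intensities
\begin{equation}\label{eq:model}
b_i=|a_i^*\xs|^2+\xi_i,\qquad 0\le\xi_i\le\varepsilon\|\xs\|^2,\qquad i=1,\dots,M,
\end{equation}
with known $a_i\in\C^N$. Errors are measured by $\dist(x,x')=\min_{|\omega|=1}\|x-\omega x'\|$. \citet{BR} and, independently, \citet{GS} proposed to estimate $\xs$ by the convex program now called PhaseMax,
\begin{equation}\label{eq:pm}
\max_x\ \mathrm{Re}(a_0^*x)\qquad\text{subject to}\qquad |a_i^*x|^2\le b_i,\quad 1\le i\le M.
\end{equation}
Here $a_0\neq0$ is an \emph{anchor vector}, which must satisfy
\begin{equation}\label{eq:anchor}
|a_0^*\xs|\ge\delta\|a_0\|\,\|\xs\|
\end{equation}
for a constant $\delta\in(0,1)$.

The analysis of \citet{BR} asks only for a small-ball condition on the measurements, but it takes the anchor from an oracle. The known ways of computing an anchor need much more, such as Gaussian-like moments or a non-negative signal. Is the oracle a convenience, or does it hide the real difficulty? Behind this lies a question of \citet{ABFM}: for which injective measurement designs is stable and efficient reconstruction possible? The best conceivable answer would be that it is possible for all designs that are stable enough. We show that this answer is false, even for the following strong form of stability.

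\begin{defn}\label{def:regular}
A system $a_1,\dots,a_M\in\C^N$ is \emph{$\kappa$-regular}, for $\kappa\ge1$, if $\varSigma=\frac1M\sum_ia_ia_i^*$ obeys $\|\varSigma-I\|\le1/(100\kappa^2)$, and for all $x,x'\in\C^N$ at least $M/\kappa$ indices $i$ satisfy
\[
\bigl||a_i^*x|^2-|a_i^*x'|^2\bigr|\ge\kappa^{-1}\|xx^*-x'x'^*\|_\F .
\]
\end{defn}

A regular system is a nearly tight frame in which any two signals are told apart by a fixed fraction of the measurements. After whitening, a large constant multiple of $N$ Gaussian vectors is regular with an absolute constant $\kappa$, with high probability. The elementary inequality
\begin{equation}\label{eq:lift}
\|xx^*-x'x'^*\|_\F^2\ge\tfrac12\bigl(\|x\|^2+\|x'\|^2\bigr)\dist^2(x,x')
\end{equation}
and Cauchy--Schwarz show that regularity implies the usual Lipschitz stability,
\[
\dist(x,x')\le3\kappa^2\Bigl(\frac1M\sum_i\bigl(|a_i^*x|-|a_i^*x'|\bigr)^2\Bigr)^{1/2}\qquad\text{for all }x,x'.
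\]

Let $\textsc{Anchor}(\delta,\kappa,\varepsilon)$ be the following problem. The input is a $\kappa$-regular system of $M\le\kappa^2N$ vectors with entries in $\mathbb Q[\imath]$, together with data \eqref{eq:model} from some $\xs\ne0$. The task is to output a vector $a_0\neq0$ obeying \eqref{eq:anchor}. Any accurate estimate of $\xs$ is such a vector, so lower bounds for this problem are lower bounds for recovery.

Our main result is Theorem~\ref{thm:main} in Section~\ref{sec:analysis}. Assume the randomized Gap Exponential Time Hypothesis (Gap-ETH). Then, for every $\delta\in(0,1)$ and every small constant $\varepsilon>0$, the problem $\textsc{Anchor}(\delta,\kappa,\varepsilon)$ with
\[
\kappa=\bigl(\log\tfrac1\varepsilon\bigr)^{O(1)}
\]
requires time $2^{N^{\Omega(1)}}$. For $\delta$ near one the bound is $2^{\Omega(\sqrt N)}$. Here $\kappa$ does not depend on $N$, and $\kappa^2\varepsilon\to0$ as $\varepsilon\to0$. So the data determine the signal as accurately as we please, yet no efficient algorithm finds even a weakly correlated vector. The theorem also covers exact data.

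The geometric idea is as follows. We first encode an optimization problem as the search for a sign vector $z_\star$ in a subspace $\Z$ that contains no other nearly Boolean vector, up to sign, and no nearly sparse vector. We then pass to the symmetric matrices $X\in\Z\otimes\Z$ and measure combinations such as
\[
\tfrac12(X_{ij}+X_{il}+X_{kj}-X_{kl}).
\]
These have modulus one at $X=z\otimes z$ for \emph{every} sign vector $z$, so we can write down the data without knowing $z_\star$. The main step shows that if these measurements nearly confuse any two signals at all, then $\Z$ contains two essentially different nearly Boolean vectors. Uniqueness of one solution thus turns into stability for all signals.

\subsection{The role of the anchor vector}

On regular systems the anchor is the only obstacle to recovery. The next lemma is a deterministic variant of the argument of \citet{BR}.

\begin{lem}\label{lem:pm}
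Let the system be $\kappa$-regular and let $a_0$ obey \eqref{eq:anchor} with $\delta\ge1-1/(20000\kappa^4)$. Then every solution $\widehat x$ of \eqref{eq:pm} satisfies $\dist(\widehat x,\xs)\le4\kappa^2\varepsilon\|\xs\|$.
\end{lem}

\begin{proof}
Normalize so that $\|a_0\|=\|\xs\|=1$ and $\alpha=a_0^*\xs>0$. Then $\|a_0-\varSigma\xs\|\le1/(50\kappa^2)$. Put $h=\widehat x-\xs$, and write $\widehat x=\omega\xs+e$ with $|\omega|=1$ and $\|e\|=d=\dist(\widehat x,\xs)$. By optimality $a_0^*\widehat x$ is real and at least $\alpha$, so $\mathrm{Re}(a_0^*h)\ge0$. It is also within $d$ of $\omega\alpha$, hence within $d$ of $\alpha$. Thus $\alpha|1-\omega|\le2d$ and $\|h\|\le4d$.

Feasibility gives $d_i:=|a_i^*\xs|^2-|a_i^*\widehat x|^2\ge-\varepsilon$. By regularity and \eqref{eq:lift},
\[
\frac{d}{\sqrt2\,\kappa^2}\le\frac1M\sum_i|d_i|\le2\varepsilon+\frac1M\sum_id_i\le2\varepsilon+2\,\mathrm{Re}\bigl((a_0-\varSigma\xs)^*h\bigr)\le2\varepsilon+\frac{8d}{50\kappa^2}.
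\]
Rearranging proves the claim.
\end{proof}

For fixed $\kappa$, the same instances therefore take polynomial time with a good anchor and, under Gap-ETH, time $2^{\Omega(\sqrt N)}$ without one. Further samples do not help, because any number of i.i.d.\ draws from the uniform distribution on the system can be simulated from the input.

\subsection{Related work}

Phase retrieval has long been known to be NP-hard \citep{SC}. The closest worst-case result that we know of is due to \citet{FMNW}, who prove hardness for full spark frames of $N+1$ real vectors. Such frames are not injective when $N>2$, so that result leaves open whether the difficulty comes only from ill-posedness. We are not aware of an earlier hardness theorem for systems that determine every signal stably.

Stability has a large literature of its own \citep{BCMN,BW,EM}, which now covers general independent coordinates and heavy tails \citep{ADRT,HL}. Efficient algorithms use something beyond stability. The analyses of PhaseLift control matrices of high rank \citep{CSV}, and spectral initialization uses moment identities \citep{CLS}. Stability gives local convergence of non-convex methods \citep{DR}, but again from a good starting point. Theorem~\ref{thm:main} shows that some such extra hypothesis is necessary.

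There is average-case evidence in the same direction. Finding a sign vector planted in a random subspace resists restricted classes of algorithms \citep{GJJPR,DDW}, although lattice reduction solves the noiseless version \citep{ZSWB}. Our bounds are worst-case and hold against all algorithms. \citet{Paradise} proves hardness for constraint satisfaction problems with a robustly unique solution, which is analogous to stability at a single signal. \citet{Bh} studies the hardness of estimating the distortion of a subspace, a question of certification rather than recovery.

Several ingredients are borrowed. The four-term form above is the expression of \citet{CHSH}. Rank-one structure in tensor products is a standard device in hardness proofs \citep{ALMSS,AK}. Random checks remove nearly sparse vectors as in \citet{Kashin}, and tensor powers retain this property \citep{IS}. Our isolation step adapts the proof by \citet{TS} of the lemma of \citet{MVV}; isolation at a small exponential cost appears in \citet{CIKP}. The decoder uses exhaustive sampling in the manner of \citet{AKK}.

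\subsection{Variations and Extensions}

The proof also applies to real signals and measurements if the complex functionals of Section~\ref{sec:construction} are omitted.

Three questions remain open. First, for fixed $\kappa$, trying every anchor in a net takes time $2^{O(N)}$, whereas our lower bound is $2^{\Omega(\sqrt N)}$. Second, we obtain either constant $\kappa$ with small noise, or polylogarithmic $\kappa$ with exact data, but not constant $\kappa$ with exact data. Third, our systems are designed to be hard, so the theorem says nothing about particular physical measurement models.

\section{\label{sec:construction}Construction of the measurements}

From now on every finite index set carries the uniform probability measure. The norms $\|\cdot\|_1$, $\|\cdot\|_2$ and the inner product $\langle\cdot,\cdot\rangle$ refer to this measure, while $\|\cdot\|$ remains the Euclidean or operator norm. We set $\sign0=1$. The symbols $C$, $c$ and $\lesssim$ involve only absolute constants.

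We reduce from approximating the largest independent set in a graph of maximum degree $D$ to within $\gamma n$, where $n$ is the number of vertices. The absolute constants $D$ and $\gamma$ are fixed in Theorem~\ref{thm:IS} of Appendix~\ref{app:tools}. After adding isolated vertices, $n$ is a perfect square. For a vertex set $I$, let $w_I\in\{\pm1\}^n$ equal $1$ exactly on $I$.

\paragraph{A subspace containing a sign vector:}
Take positive integer vertex weights $\omega_v$, an integer $F$, a matrix $H\in\R^{m\times n}$ with $m\le n$, and a vector $y\in\R^m$. For $(w_0,w)\in\R\times\R^n$, let $z(w_0,w)$ be the vector with the following coordinates:
\begin{itemize}
\item $w_0$, repeated $n$ times;
\item $w_v$, for each vertex $v$;
\item $w_0+w_u+w_v$, for each edge $uv$;
\item the \emph{check coordinates} $w_0+g_j$ and $w_0-g_j$, where $g=Hw-w_0y$, each repeated $\lceil n/m\rceil$ times.
\end{itemize}
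Call the index set $\Omega_0$. It has between $2n$ and $Cn$ elements. Define
\begin{equation}\label{eq:Z0}
\Z_0=\Bigl\{z(w_0,w):\ \sum_v\omega_v(w_0+w_v)=2Fw_0\Bigr\},
\end{equation}
a subspace of dimension $n$. Suppose that $I_\star$ is an independent set of weight $F$, and put $w_\star=w_{I_\star}$. Then $\widehat z=z(1,w_\star)$ lies in $\Z_0$. Let $z_\star$ be the sign vector obtained from $\widehat z$ by setting all check coordinates to $1$. We have $\|\widehat z-z_\star\|_\infty=\|Hw_\star-y\|_\infty$.

\paragraph{The signal space:}
For a positive integer $t$, put $\Omega=\Omega_0^t$ and $\Z=\Z_0^{\otimes t}\subset\R^\Omega$. Let $\W$ be the space of symmetric matrices in $\Z\otimes\Z$, and let $\W_\C=\W+\imath\W$. The signal space is $\W_\C$, of dimension $N=n^t(n^t+1)/2$. The case $t=1$ suffices for hardness of recovery; larger $t$ is needed only for small $\delta$.

\paragraph{The measurements:}
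Draw $i,j,k,l\in\Omega$ independently and put $\widetilde X=(X_{ij},X_{il},X_{kj},X_{kl})$. Let $G=\frac12\mathbf 1\mathbf 1^\T-I$, an orthogonal $4\times4$ matrix. Let $\ell(X)$ be one of the eight entries of $\widetilde X$ and $G\widetilde X$, chosen uniformly. Orthogonality of $G$ gives $\E|\ell(X)|^2=\|X\|_2^2$.

If $X=z\otimes z$ for a sign vector $z$, the entries of $\widetilde X$ sum to $(z_i+z_k)(z_j+z_l)\in\{0,\pm4\}$. Hence $G\widetilde X=\pm\widetilde X$ and $\ell(X)=\pm1$.

Finally, let $\ell'$ be an independent copy of $\ell$, and let $\varphi$ equal $\ell$ or $\frac{1+\imath}2(\ell+\imath\ell')$ with probability $\frac12$ each. Then
\begin{equation}\label{eq:unimod}
|\varphi(z\otimes z)|=1\qquad\text{for every sign vector }z\in\{\pm1\}^\Omega.
\end{equation}
Our measurement system consists of the entries $X\mapsto X_{ij}$ and a sample of copies of $\varphi$, written in a suitable basis of $\W_\C$.

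\section{\label{sec:analysis}Theoretical Analysis}

We first prove a deterministic condition on $\Z$ under which the measurements are stable. We then verify the condition for random weights and checks, and finally prove the main theorem. For a random variable $f$ we write
\[
\tn f=\E\min\{|f|,1\}.
\]
This quantity is subadditive and at most $\E|f|$. If $\tn f\ge\tau$, then $\P(|f|\ge\tau/2)\ge\tau/2$.

\subsection{Geometry of the symmetric square}

\begin{defn}
Let $\Lambda\ge1$ and $0<\rho\le1$. A subspace $\Z\subset\R^\Omega$ is \emph{$(\Lambda,\rho)$-rigid} if the following hold.
\begin{enumerate}
\item[(i)] Every $z\in\Z$ obeys $\|z\|_2\le\Lambda\|z\|_1$.
\item[(ii)] There is a sign vector $\bar z$ such that, for every $z\in\Z$ with $\||z|-1\|_1\le\rho$, the vector $\sign z$ agrees with $\bar z$ or with $-\bar z$ outside a set of measure $1/(100\Lambda^2)$.
\end{enumerate}
\end{defn}

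Property (i) passes to tensor powers. For $f\in\Z\otimes\Z$, applying it to the rows, then Minkowski's inequality, then applying it to the columns gives $\|f\|_2\le\Lambda^2\|f\|_1$. In the same way $\|f\|_2\le\Lambda^s\|f\|_1$ on $\Z^{\otimes s}$. By the Paley--Zygmund inequality, every $f\in\Z^{\otimes s}$ therefore obeys
\begin{equation}\label{eq:PZ}
\P\Bigl(|f|\ge\frac{\|f\|_2}{2\Lambda^s}\Bigr)\ge\frac1{4\Lambda^{2s}},\qquad\text{and so}\qquad\min\{\|f\|_2,1\}\le8\Lambda^{3s}\tn f.
\end{equation}

\begin{lem}\label{lem:square}
There is an absolute constant $K_0$ such that, if $\Z$ is $(\Lambda,\rho)$-rigid, then all $p,q\in\W$ with $\|p\|_2=\|q\|_2=1$ satisfy
\[
\tn{\ell(p)\ell(q)}\ge\Bigl(\frac{\rho}{K_0\Lambda}\Bigr)^{K_0}.
\]
\end{lem}

\begin{proof}
Suppose that $\tau=\tn{\ell(p)\ell(q)}$ is smaller. Let $K$ denote an absolute constant that may grow from line to line. Call a number \emph{negligible} if its modulus is at most $K\Lambda^K\tau^{1/K}$, and \emph{moderate} if it lies between $1/(K\Lambda^K)$ and $K\Lambda^K$. Write $f\approx g$ if $\tn{f-g}$ is negligible. By Markov's inequality, $f-g$ is then negligible outside a set of negligible measure. The argument has finitely many steps, so for $K_0$ large every negligible number that occurs is much smaller than $\rho$ and than every moderate number that occurs.

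We view $p$ and $q$ as self-adjoint integral operators, with Hilbert--Schmidt norm $\|\cdot\|_2$ and rows $p_i,q_i\in\Z$. Juxtaposition $uv$ of two vectors means the pointwise product, and $u\odot v=u\otimes v+v\otimes u$. Note that
\[
\sqrt2\,\|u\|_2\|v\|_2\le\|u\odot v\|_2\le2\|u\|_2\|v\|_2.
\]

\emph{Step 1: three approximate identities.}
For $P,Q\in\R^4$ put $\pi_a=(GP)_a(GQ)_a$. Expanding shows that, whenever $\{a,b,c,d\}=\{1,2,3,4\}$,
\[
(P_cQ_d+P_dQ_c)-(P_aQ_b+P_bQ_a)=\pi_a+\pi_b-\pi_c-\pi_d.
\]
Apply this to $P=\widetilde p$ and $Q=\widetilde q$. As functions of $(i,j,k,l)$,
\begin{align}
p_{ij}q_{ij}&\approx0,\label{eq:id0}\\
(p_i\odot q_i-p_k\odot q_k)_{jl}&\approx0,\label{eq:id1}\\
S_{ijkl}:=p_{ij}q_{kl}+q_{ij}p_{kl}-p_{il}q_{kj}-q_{il}p_{kj}&\approx0.\label{eq:id2}
\end{align}
Since $S\in\Z^{\otimes4}$, \eqref{eq:PZ} shows that $\|S\|_2$ is negligible. Put $e_{ik}=\|p_i\odot q_i-p_k\odot q_k\|_2$. Applying \eqref{eq:PZ} to \eqref{eq:id1} for each fixed $(i,k)$ and averaging gives $e_{ik}\approx0$.

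Let $S_k$ be $S$ with the index $k$ fixed. Call $k$ \emph{good} if $\|S_k\|_2$, $\tn{p_kq_k}$ and $\tn{e_{\cdot k}}$ are negligible. By Markov's inequality, the indices that are not good have negligible measure.

\emph{Step 2: the rows of $p$ and $q$ are often large together.}
We claim that $\mu=\E_k\min\{\|p_k\|_2\|q_k\|_2,1\}$ is moderate. Within this step, define negligible numbers using $\tau+\mu$ in place of $\tau$. It suffices to reach a contradiction when $\tau+\mu<1/(K\Lambda^K)$ for a large $K$.

We have $\E_k\|q_k\|_2\ge\|q\|_1\ge\Lambda^{-2}$ and $\E_k\|q_k\|_2^2=1$. So $\|q_k\|_2\ge1/(2\Lambda^2)$ on a set of measure at least $1/(4\Lambda^4)$. Outside a set of negligible measure, such an index $k$ is good and $\|p_k\|_2$ is negligible.

Fix such a $k$ and put $d=q_k/\|q_k\|_2$. By \eqref{eq:id2}, the function $p_{ij}d_l-p_{il}d_j$ has negligible $L^2$ norm. Integrating against $d_l$ shows that $\|p-(pd)\otimes d\|_2$ is negligible. Since $p$ is symmetric and has norm one, it is negligibly close to $\pm d\otimes d$.

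Exchanging the roles of $p$ and $q$, we find a unit vector $d'$ with $q$ negligibly close to $\pm d'\otimes d'$. We can then choose the index $k$ above so that, in addition, $q_k$ is negligibly close to $\pm d'_kd'$. For this choice $d$ is negligibly close to $\pm d'$, and so $p$ is negligibly close to $\pm q$. Now \eqref{eq:id0} gives $p_{ij}^2\approx0$, which contradicts the first part of \eqref{eq:PZ}. This proves the claim.

\emph{Step 3: reduction to a plane.}
Fix a good $k$ with $\|p_k\|_2\le2$ and $\|q_k\|_2\le2$. Put
\[
s=\|p_k\|_2\|q_k\|_2.
\]
Since $\sqrt2\,\|p_i\|_2\|q_i\|_2\le e_{ik}+2s$ for all $i$, Step 2 shows that $s$ is moderate. Hence so are $\|p_k\|_2$ and $\|q_k\|_2$. The unit vectors $u=p_k/\|p_k\|_2$ and $v=q_k/\|q_k\|_2$ lie in $\Z$ and obey $uv\approx0$. By \eqref{eq:PZ},
\[
\frac1{16\Lambda^4}\le\tn{u^2}\le\tn{uv}+\|u\pm v\|_2 .
\]
Thus the Gram matrix of $u,v$ has a moderate least eigenvalue.

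Let $\Pi$ be the orthogonal projection onto the span of $u$ and $v$. Apply $I-\Pi$ to $S_k$ in the variable $j$. The last two terms of \eqref{eq:id2} vanish, so
\[
p(I-\Pi)\otimes q_k+q(I-\Pi)\otimes p_k
\]
has negligible norm. By the bound on the Gram matrix, $p(I-\Pi)$ and $q(I-\Pi)$ have negligible norm, and so do their transposes. Consequently each of the vectors $p(u)$, $p(v)$, $q(u)$, $q(v)$ is negligibly close in $L^2$ to a linear combination of $u$ and $v$ whose coefficients are of at most moderate size.

\emph{Step 4: two nearly Boolean vectors.}
Define
\[
h_i=\langle p_i\odot q_i,u\otimes v\rangle=p(u)_i\,q(v)_i+p(v)_i\,q(u)_i.
\]
Then $|h_i-h_k|\le e_{ik}$, and $h_k=s(1+\langle u,v\rangle^2)$ is moderate. Hence $h/h_k\approx1$. By Step 3 and $uv\approx0$, there are real numbers $A,B$ of at most moderate size with
\[
Au^2+Bv^2\approx1.
\]
Discard a set of negligible measure, so that $uv$ and $Au^2+Bv^2-1$ are negligible at every remaining point. Let $U$ and $V$ be the sets of remaining points where $|u|\ge1/(2\Lambda)$ and $|v|\ge1/(2\Lambda)$, respectively. By \eqref{eq:PZ}, both have measure at least $1/(5\Lambda^2)$. On $U$ the function $v$ is negligible, so $Au^2\ge\frac12$ there. On $V$ the function $u$ is negligible and $Bv^2\ge\frac12$. In particular $A,B>0$.

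The vectors $z_\pm=\sqrt A\,u\pm\sqrt B\,v$ lie in $\Z$, have at most moderate norm, and obey $z_\pm^2\approx1$. Since $||z|-1|\le|z^2-1|$ and $\|f\|_1\le\tn f+\|f\|_2\tn f^{1/2}$, it follows that $\||z_\pm|-1\|_1\le\rho$. By rigidity, the signs of $z_+$ and $z_-$ are either equal or opposite outside a set of measure $1/(50\Lambda^2)$. But they are equal on $U$ and opposite on $V$, a contradiction.
\end{proof}

\subsection{Guarantees for random weights and checks}

We now make $\Z_0$ rigid. Random weights leave few nearly optimal independent sets. Random checks then remove all but one of these, together with all nearly sparse vectors.

\begin{lem}\label{lem:base}
Let $\eta=m/n$ and $n^{-1/7}\le r\le\min\{\eta,c\}$. Put $\lambda=r^7$, $B=\lceil1/\lambda\rceil$ and $L=\lceil2B/\gamma\rceil$. Draw the weights $\omega_v$ uniformly from $\{L+1,\dots,L+B\}$ and the entries of $H$ uniformly from $\{\pm n^{-1/2}\}$, all independently. Let $I_\star$ be the lexicographically first independent set of maximum weight, and let $F$ be its weight. With probability at least $0.95$, we have $\|Hw_\star\|_1\le100$, and the following hold for every $y$ with $\|y-Hw_\star\|_\infty\le r^2$.
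\begin{enumerate}
\item[(i)] Every $z\in\Z_0$ obeys $\|z\|_2\le\Lambda_0\|z\|_1$, where $\Lambda_0=C\eta^{-3/2}$.
\item[(ii)] If $z\in\Z_0$ and $\||z|-1\|_1\le r^{15}$, then $\sign z$ agrees with $z_\star$ or with $-z_\star$ outside a set of measure $r$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal Y$ be the set of vectors $w_I-w_\star$, where $I$ is independent and has weight at least $F-\lambda n$. It does not depend on $H$. Each of the following five events has probability at least $0.99$.

First, $|\mathcal Y|\le\exp(C\sqrt\lambda\,n)$, by Lemma~\ref{lem:isolation} and Markov's inequality. Second, $\|Hw_\star\|_1\le100$, by Markov's inequality. Third, $\|Hh\|_2\lesssim\eta^{-1/2}\|h\|_2$ for all $h$, by the standard bound on the norm of a sign matrix. Fourth,
\begin{equation}\label{eq:H1}
\|h\|_2\lesssim\|Hh\|_1+\eta^{-1}\|h\|_1\qquad\text{for all }h,
\end{equation}
by Lemma~\ref{lem:width} with the set $\{0\}$, $R=1$ and $a=c\eta$. Fifth, given the first event, the same lemma yields
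\begin{equation}\label{eq:H2}
\|h\|_2\lesssim\|Hh\|_1+\eta^{-1/2}\bigl(\lambda^{1/4}+(r^{15}\Lambda_0)^{1/2}\bigr)
\end{equation}
for all $h\in\mathcal Y+\{e:\|e\|_1\le Cr^{15},\ \|e\|_2\le C\Lambda_0\}$. Assume that all five hold, and let $z=z(w_0,w)\in\Z_0$.

(i) The definition of the coordinates and the degree bound give
\[
|w_0|+\|w\|_1+\|g\|_1\lesssim\|z\|_1,\qquad\|z\|_2\lesssim|w_0|+\|w\|_2+\|g\|_2.
\]
For $h=w-w_0w_\star$ we have $\|g-Hh\|_\infty\le|w_0|$. Thus \eqref{eq:H1} gives $\|h\|_2\lesssim\eta^{-1}\|z\|_1$. Then $\|g\|_2\lesssim|w_0|+\eta^{-1/2}\|h\|_2\lesssim\eta^{-3/2}\|z\|_1$, which proves (i).

(ii) Write $\rho_0=r^{15}$. We may assume that $w_0\ge0$. The first two blocks of coordinates give $|w_0-1|\lesssim\rho_0$ and $\||w|-1\|_1\lesssim\rho_0$. The larger of $|w_0\pm g_j|$ is $w_0+|g_j|$, so $\|g\|_1\lesssim\rho_0$.

Consider an edge $uv$ with $w_u,w_v\ge0$. The distances of $w_0$, $w_u$, $w_v$ and $w_0+w_u+w_v$ from $1$ sum to at least $2$. Hence there are $O(\rho_0n)$ such edges. Deleting their endpoints from $\{v:w_v\ge0\}$ leaves an independent set $I$ with $\|w-w_I\|_1\lesssim\rho_0$. All weights are $O(1/\lambda)$, so the constraint in \eqref{eq:Z0} shows that the weight of $I$ is at least $F-C\rho_0n/\lambda\ge F-\lambda n$. Thus $w_I-w_\star\in\mathcal Y$.

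By (i), $\|w-w_I\|_2\lesssim\Lambda_0$, so \eqref{eq:H2} applies to $h=w-w_\star$. Moreover,
\[
Hh=g+(w_0-1)y+(y-Hw_\star),
\]
so $\|Hh\|_1\lesssim r^2$. As $r\le\eta$, we obtain $\|h\|_2\lesssim r^{5/4}$. Therefore $\|z-z_\star\|_1\lesssim r^{5/4}$, which is at most $r$ for small $r$. Each coordinate of the wrong sign contributes at least $1$ to this average.
\end{proof}

The next lemma selects finitely many measurements. In its statement, $XX^*$ is the rank-one operator on the Hilbert space $(\W_\C,\|\cdot\|_2)$.

\begin{lem}\label{lem:sample}
Let $\Z$ be $(\Lambda,\rho)$-rigid, let $0<\zeta<\frac12$, and put $\sigma=(\rho/(K_1\Lambda))^{K_1}$ for a large absolute constant $K_1$. In time polynomial in $|\Omega|/(\zeta\sigma)$ one can draw functionals $\varphi_1,\dots,\varphi_M$ obeying \eqref{eq:unimod}, with $M\lesssim\zeta^{-1}\sigma^{-3}|\Omega|^2$, such that the following hold with probability at least $0.98$.
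\begin{enumerate}
\item[(i)] All but at most $\zeta M$ of them form a block that lists every entry $X\mapsto X_{ij}$ equally often.
\item[(ii)] The form $\mathcal Q(X)=\frac1M\sum_i|\varphi_i(X)|^2$ obeys $\mathcal Q(X)\lesssim\sigma^{-1}\|X\|_2^2$.
\item[(iii)] For all $X,X'\in\W_\C$, at least $c\zeta\sigma M$ indices satisfy
\[
\bigl||\varphi_i(X)|^2-|\varphi_i(X')|^2\bigr|\ge\tfrac\sigma2\|XX^*-X'X'^*\|_\F.
\]
\end{enumerate}
\end{lem}

\begin{proof}
By Lemmas~\ref{lem:square} and~\ref{lem:complex}, for fixed $X,X'$ a random $\varphi$ satisfies the inequality in (iii) with probability at least $\sigma/2$. Draw $M_1=\lceil C\sigma^{-3}|\Omega|^2\rceil$ independent copies of $\varphi$. Normalize so that the Frobenius norm in (iii) is one. The event is then defined by two quadratic inequalities in the $4N$ real parameters $(X,X')$, and $N\le|\Omega|^2$. By Theorem~\ref{thm:VC}, with probability at least $0.99$, every pair $X,X'$ satisfies the inequality for at least $\sigma M_1/4$ of the copies.

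Each copy is a linear combination, with a unit coefficient vector, of at most eight entries of $X$. The position of each such entry is uniform on $\Omega^2$. The expected total number of uses of that position, over all copies, is at most $8+8M_1/|\Omega|^2$. Discard every copy that involves a position used more than $CM_1/(\sigma|\Omega|^2)$ times. By two applications of Markov's inequality, with probability at least $0.99$ at most $\sigma M_1/8$ copies are discarded. By Cauchy--Schwarz, the remaining copies obey $\sum|\varphi(X)|^2\le CM_1\sigma^{-1}\|X\|_2^2$.

Finally, append every entry $\lceil M_1/(\zeta|\Omega|^2)\rceil$ times. Then $M_1/\zeta\le M\le3M_1/\zeta$, and (i)--(iii) follow.
\end{proof}

\subsection{Hardness of finding an anchor}

Running times below are understood up to a factor polynomial in the length of the input. Algorithms may be randomized and need only succeed with probability $\frac23$.

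\begin{thm}\label{thm:main}
There is an absolute constant $c>0$ with the following property. For every $\delta\in(0,1)$ there are $K=K(\delta)$ and a positive integer $t\lesssim1+\log\frac1\delta$, with $t=1$ for $\delta$ close enough to one, such that:
\begin{enumerate}
\item[(a)] Under randomized Gap-ETH, for every sufficiently small constant $\varepsilon>0$, the problem $\textsc{Anchor}(\delta,\log^K\frac1\varepsilon,\varepsilon)$ cannot be solved in time $2^{cN^{1/(2t)}}$.
\item[(b)] Under randomized Gap-ETH, $\textsc{Anchor}(\delta,\log^KN,0)$ cannot be solved in time $2^{cN^{1/(2t)}}$.
\item[(c)] Unless $\mathrm{NP}=\mathrm{RP}$, $\textsc{Anchor}(\delta,N^K,0)$ cannot be solved in polynomial time.
\end{enumerate}
All three statements hold even when $b_1=\dots=b_M=1$.
\end{thm}

\begin{proof}
We turn a solver for the stated problem into an algorithm that contradicts Theorem~\ref{thm:IS}. Let $c_1$ be the constant in that theorem, and take $n$ large. Let $\theta>0$ be a small absolute constant, and let $t$ be the least positive integer with $\delta^{2/t}\ge1-\theta$. We treat (a) and (b) together.

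\emph{Parameters and guesses.}
In case (a), let $\varepsilon_0$ be a rational number of order $\varepsilon/t$, with a small implied constant. In case (b), let $\varepsilon_0=n^{-1/2}$. Put
\[
m=\Bigl\lfloor\frac{c'n}{\log(1/\varepsilon_0)}\Bigr\rfloor,\qquad\eta=\frac mn,\qquad r=\eta^{3t+1},
\]
with $c'$ a small absolute constant. For small $\varepsilon_0$, the hypotheses of Lemma~\ref{lem:base} hold and $\varepsilon_0\le r^2$. Draw $\omega$ and $H$ as in that lemma. Since all weights lie between $L$ and $L+B$, the size of $I_\star$ is within $nB/L\le\gamma n/2$ of the maximum.

We do not know $F$ or $Hw_\star$. So we try every integer $F\le n(L+B)$ and every $y\in(\varepsilon_0\mathbb Z)^m$ with $\|y\|_1\le101$. The number of guesses is at most
\[
n^{O(1)}(C/\varepsilon_0)^m\le n^{O(1)}2^{c_1n/2}.
\]
On the event of Lemma~\ref{lem:base}, one guess has the true $F$ and $\|y-Hw_\star\|_\infty\le\varepsilon_0$. In case (b), the vector $Hw_\star$ lies on the grid, so we take $y=Hw_\star$. We now analyze this guess.

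\emph{Rigidity.}
We claim that $\Z=\Z_0^{\otimes t}$ is $(\Lambda,\rho)$-rigid with $\Lambda=\Lambda_0^t$ and $\rho=r^{16}$. Property (i) follows from Lemma~\ref{lem:base}(i) by tensoring. Let $Z\in\Z$ obey $\||Z|-1\|_1\le\rho$, and put $Y=z_\star^{\otimes t}\sign Z$. Along any axis, all but a fraction $r$ of the fibers of $Z$ satisfy the hypothesis of Lemma~\ref{lem:base}(ii). On each such fiber, $Y$ is constant outside a set of measure $r$.

Hence resampling one coordinate of a random point changes $Y$ with probability at most $3r$. The values of $Y$ at two independent points thus differ with probability at most $3tr$. So $Y$ is constant outside a set of measure $3tr$. For small $\eta$ this is at most $1/(100\Lambda^2)$, which proves the claim.

\emph{The instance.}
Apply Lemma~\ref{lem:sample} with a small constant $\zeta=\zeta(\delta)$. By part (i) of that lemma, $\mathcal Q(X)\ge(1-\zeta)\|X\|_2^2$. Compute a basis of $\W_\C$ over $\mathbb Q[\imath]$ whose Gram matrix with respect to $\mathcal Q$ is within $2^{-n}$ of $I$. Write $x\in\C^N$ for the coordinates of $X$ in this basis, and define $a_i$ by $a_i^*x=\varphi_i(X)$. Then $\|\varSigma-I\|\le2^{-n}$.

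Part (ii) gives $\|x\|^2\lesssim\sigma^{-1}\|X\|_2^2$, and hence
\[
\|xx^*-x'x'^*\|_\F\lesssim\sigma^{-1}\|XX^*-X'X'^*\|_\F.
\]
By part (iii), the system is $\kappa$-regular with $M\le\kappa^2N$ for $\kappa=C\zeta^{-1}\sigma^{-2}$. This is at most $\eta^{-K'}$ for some $K'=K'(\delta)$. So both conditions also hold with the larger value of $\kappa$ in the statement, if $K$ is large.

The matrix $X_\star=\widehat z^{\,\otimes2t}$ lies in $\W$, and its entries are within $O(t\varepsilon_0)$ of those of $z_\star^{\otimes2t}$. By \eqref{eq:unimod}, $|\varphi_i(X_\star)|^2=1+O(t\varepsilon_0)$ for all $i$. Rescale $X_\star$ by a factor $1-O(t\varepsilon_0)$ so that these values are at most one. Its coordinate vector $\xs$ has norm $1+o$, where $o$ denotes terms of size $O(t\varepsilon_0+2^{-n})$. Thus the data $b_i=1$ have the form \eqref{eq:model}. In case (b) we have $\widehat z=z_\star$, no rescaling is needed, and the data are exact.

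\emph{Decoding.}
Suppose that the solver returns $a_0$ obeying \eqref{eq:anchor}. For the analysis, normalize it so that $\|a_0\|=1$, and let $X_0\in\W_\C$ have coordinates $a_0$. Then
\[
\Bigl|\frac1M\sum_i\overline{\varphi_i(X_0)}\,\varphi_i(X_\star)\Bigr|=|a_0^*\varSigma\xs|\ge\delta-|o|.
\]
By Cauchy--Schwarz, the functionals outside the block of entries contribute at most $2\sqrt\zeta$. The block of entries contributes $\langle X_0,X_\star\rangle$ times a factor in $[1-\zeta,1]$. Also $\|X_0\|_2^2\le(1+o)/(1-\zeta)$. If $\zeta$ and $\varepsilon_0$ are small in terms of $\delta$, it follows that
\[
|\langle X_0,z_\star^{\otimes2t}\rangle|\ge\delta^2\|X_0\|_2.
\]
Lemma~\ref{lem:decode}, with $T=2t$ and $\beta=\delta^2$, produces in polynomial time a list of sign vectors. One of them agrees with $z_\star$ outside a set of measure $16\theta$.

For each vector in the list, take the vertices with a positive coordinate and delete the endpoints of all edges among them. The good vector gives an independent set of size at least $|I_\star|-C\theta n\ge|I_\star|-\gamma n/2$.

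\emph{Running time.}
Carry out these steps for every guess, stopping the solver when its time bound expires, and output the largest independent set found. Three repetitions raise the success probability above $\frac23$. Since $N\le n^{2t}$, the total time is at most $n^{O(1)}2^{c_1n/2+cn}$. For $c=c_1/4$ this contradicts Theorem~\ref{thm:IS}, and proves (a) and (b).

\emph{Part (c).}
Omit the check coordinates, so that only $F$ has to be guessed and $\widehat z=z_\star$. Take $B=10n$ and $L=\lceil2B/\gamma\rceil$. By Lemma~\ref{lem:isolation} with $s=0$, the expected number of maximum-weight independent sets is at most $e^{1/5}<\frac54$. So $I_\star$ is the only one with probability at least $\frac34$.

Put $\eta=1/n$ and $r=\eta^{3t+1}$. Conclusion (i) of Lemma~\ref{lem:base} holds trivially, because $|\Omega_0|^{1/2}\le C\eta^{-3/2}$. If $z\in\Z_0$ and $\||z|-1\|_1\le r^{15}$, then every coordinate of $z$ is within $n^{-50}$ of $\pm1$. Up to a global sign, $z$ then encodes an independent set whose weight differs from $F$ by less than one. That set is $I_\star$, so conclusion (ii) holds as well. The rest of the proof is unchanged. It now runs in polynomial time, with exact data and $\kappa\le n^{K'}$.
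\end{proof}

\appendix

\section{\label{app:tools}Tools from complexity theory and statistical learning theory}

\emph{Randomized Gap-ETH} \citep{Dinur,MR} asserts that there are constants $c_0,\gamma_0,D_0>0$ with the following property. Consider 3-CNF formulas with $n$ variables and at most $D_0n$ clauses. No randomized algorithm running in time $O(2^{c_0n})$ distinguishes satisfiable formulas from those in which every assignment violates a fraction $\gamma_0$ of the clauses.

The gap-preserving reductions of \citet{PY}, from 3-SAT to bounded-occurrence 3-SAT and then to independent sets in graphs of bounded degree, have linear size. Together with the PCP theorem \citep{ALMSS}, they give the following.

\begin{thm}\label{thm:IS}
There are absolute constants $D,\gamma,c_1>0$ as follows. Consider randomized algorithms that, given an $n$-vertex graph of maximum degree at most $D$, output with probability $\frac23$ an independent set whose size is within $\gamma n$ of the maximum. Under randomized Gap-ETH, no such algorithm runs in time $O(2^{c_1n})$. Unless $\mathrm{NP}=\mathrm{RP}$, none runs in polynomial time.
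\end{thm}

\begin{thm}[\citealp{VC,GJ}]\label{thm:VC}
Consider a class of sets indexed by $d$ real parameters. Suppose that membership is decided by a fixed Boolean combination of two inequalities that are quadratic in the parameters. Then the class has VC dimension $O(d)$. Consequently, for $M\ge d$ i.i.d.\ samples, with probability at least $0.99$ the empirical and true probabilities of all sets in the class differ by at most $C\sqrt{(d/M)\log(eM/d)}$.
\end{thm}

\section{Auxiliary Lemmas}

\begin{lem}\label{lem:isolation}
Let $\mathcal I$ be a non-empty family of subsets of $\{1,\dots,n\}$, and let the weights $\omega_v$ be independent and uniform on $\{L+1,\dots,L+B\}$. The expected number of sets in $\mathcal I$ whose weight is within $s$ of the maximum is at most $(1+2/B)^n\sum_{j\le s}\binom nj$.
\end{lem}

\begin{proof}
Suppose that $I$ is such a set for $\omega$. Put $\omega'=\omega+w_I$, and let $J$ be the lexicographically first maximizer for $\omega'$. Then
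\[
0\le\omega'(J)-\omega'(I)=\omega(J)-\omega(I)-|I\triangle J|\le s-|I\triangle J|.
\]
The pair $(\omega',I\triangle J)$ determines $J$, then $I$, and then $\omega$. So there are at most $(B+2)^n\sum_{j\le s}\binom nj$ pairs $(\omega,I)$. Divide by $B^n$.
\end{proof}

The next lemma is a standard width estimate; compare \citet{PV}.

\begin{lem}\label{lem:width}
Let $H$ be uniform on $\{\pm n^{-1/2}\}^{m\times n}$ and put $\eta=m/n$. Let $0\in\mathcal Y\subset[-2,2]^n$ with $|\mathcal Y|\le e^{\beta n}$, and let $a,R>0$. With probability at least $0.99$, every $h\in\mathcal Y+\{e:\|e\|_1\le a,\ \|e\|_2\le R\}$ obeys
\[
\|h\|_2\le\sqrt3\,\|Hh\|_1+C\eta^{-1/2}\bigl(\sqrt\beta+\sqrt{aR}\bigr).
\]
\end{lem}

\begin{proof}
Comparing second and fourth moments gives $\E\|Hh\|_1\ge\|h\|_2/\sqrt3$. By symmetrization and the contraction principle \citep[Theorem 4.12]{LT},
\[
\E\sup_h\bigl(\E\|Hh\|_1-\|Hh\|_1\bigr)\le2\eta^{-1/2}\,\E\sup_h\langle\chi,h\rangle,
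\]
where the coordinates of $\chi$ are independent sums of $m$ random signs, divided by $\sqrt m$. The subgaussian maximal inequality gives $\E\max_{u\in\mathcal Y}\langle\chi,u\rangle\le2\sqrt{2\beta}$. For every $k>0$,
\[
\langle\chi,e\rangle\le ka+R\,\bigl\|\chi\mathbf 1_{|\chi|>k}\bigr\|_2,\qquad\E\bigl\|\chi\mathbf 1_{|\chi|>k}\bigr\|_2\le\sqrt3/k.
\]
Take $k=\sqrt{R/a}$. The supremum on the left above is non-negative because $h=0$ is allowed, so Markov's inequality completes the proof.
\end{proof}

\begin{lem}\label{lem:complex}
Let $a\in\R^N$ be a random vector with $\E aa^\T=I$ and $\tn{(a^\T p)(a^\T q)}\ge\tau$ for all real unit vectors $p,q$. Let $a'$ be an independent copy. Let $f$ equal $a$ or $(a+\imath a')/\sqrt2$ with probability $\frac12$ each. Then $\tn{f^*\Delta f}\ge c\tau^5$ for every $\Delta=xx^*-x'x'^*$ with $\|\Delta\|_\F=1$. The same holds with $f$ replaced by $\bar f$.
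\end{lem}

\begin{proof}
Write $\Delta=S+\imath T$, with $S$ real symmetric and $T$ real antisymmetric. Both have rank at most four. The two possible values of $f^*\Delta f$ are
\[
a^\T Sa\qquad\text{and}\qquad\tfrac12\bigl(a^\T Sa+a'^\T Sa'\bigr)-a^\T Ta'.
\]
So $\mu=\tn{f^*\Delta f}$ obeys $\tn{a^\T Sa}\le2\mu$ and $\tn{a^\T Ta'}\le6\mu$.

The hypothesis with $p=q$ gives $\P(|a^\T p|\ge\tau/2)\ge\tau/2$. Apply this first to $a'$ and the top right singular vector of $T$, and then to $a$ and the direction of $Ta'$. We get $|a^\T Ta'|\ge\tau^2\|T\|/4$ with probability at least $\tau^2/4$. Hence $6\mu\ge\tau^4\|T\|_\F/32$, which settles the case $\|T\|_\F\ge\tau/20$.

Suppose instead that $\|T\|_\F<\tau/20$. The matrix $\Delta$ has at most one eigenvalue of each sign. By Weyl's inequality, $S=S_0+S_1$, where
\[
S_0=\lambda_+e_+e_+^\T-\lambda_-e_-e_-^\T
\]
with $\lambda_\pm\ge0$ and $e_\pm$ orthonormal, and $S_1$ has trace norm at most $\tau/5$. Then $a^\T S_0a=(a^\T p)(a^\T q)$ for $p,q=\sqrt{\lambda_+}\,e_+\pm\sqrt{\lambda_-}\,e_-$. Here $\|p\|\|q\|\ge\|S_0\|_\F\ge\frac12$. By isotropy $\E|a^\T S_1a|\le\tau/5$, so $2\mu\ge\tau/2-\tau/5$. The last claim follows by conjugating $\Delta$.
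\end{proof}

\begin{lem}\label{lem:decode}
Fix $T\ge1$, $0<\theta\le\frac12$ and $0<\beta\le1$ with $\beta^{2/T}\ge1-\theta$. Given a non-zero $X:\Omega_0^T\to\C$, one can compute in polynomial time a list of sign vectors with the following property. Every $z\in\{\pm1\}^{\Omega_0}$ with $|\langle X,z^{\otimes T}\rangle|\ge\beta\|X\|_2$ agrees with some vector in the list outside a set of measure $16\theta$.
\end{lem}

\begin{proof}
Assume that $\|X\|_2=1$, and define
\[
X_k(\cdot)=\E_{i_1,\dots,i_k}\,z_{i_1}\cdots z_{i_k}X(i_1,\dots,i_k,\cdot).
\]
The norms $\|X_k\|_2$ are non-increasing, from $1$ at $k=0$ to at least $\beta$ at $k=T$. So some $k<T$ has $\|X_{k+1}\|_2^2\ge(1-\theta)\|X_k\|_2^2$. Since $z\otimes X_{k+1}$ is an orthogonal projection of $X_k$, we get
\[
\|X_k-z\otimes X_{k+1}\|_2^2\le\theta\|X_k\|_2^2.
\]
Let $s=\lceil1/(\theta\beta^2)\rceil$. An average of $s$ independent samples of the signed slice $z_{i_1}\cdots z_{i_k}X(i_1,\dots,i_k,\cdot)$ has expected squared distance at most $1/s$ from $X_k$. Hence some average $Y$ of $s$ signed slices obeys $\|Y-X_k\|_2^2\le\theta\beta^2\le\theta\|X_k\|_2^2$. It follows that
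\[
\|Y-z\otimes X_{k+1}\|_2^2\le8\theta\|X_{k+1}\|_2^2.
\]
By averaging, there is $j\in\Omega_0^{T-k-1}$ with $X_{k+1}(j)\ne0$ and
\[
\|Y(\cdot,j)-X_{k+1}(j)z\|_2^2\le8\theta|X_{k+1}(j)|^2.
\]
Choose a fourth root of unity $u$ with $\mathrm{Re}(uX_{k+1}(j))\ge|X_{k+1}(j)|/\sqrt2$. Then $\sign\mathrm{Re}(uY(\cdot,j))$ agrees with $z$ outside a set of measure $16\theta$. There are only polynomially many choices of $k$, $j$, $u$, the slices and their signs, and we list the outcome of each.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Abdalla et~al.(2026)]{ADRT} P.~Abdalla, J.~de~Dios~Pont, J.~P.~G.~Ramos, and M.~A.~Taylor. Stable phase retrieval for spans of independent random variables. arXiv:2607.06693, 2026.

\bibitem[Alexeev et~al.(2014)]{ABFM} B.~Alexeev, A.~S.~Bandeira, M.~Fickus, and D.~G.~Mixon. Phase retrieval with polarization. \emph{SIAM J. Imaging Sci.}, 7, 2014.

\bibitem[Arora et~al.(1998)]{ALMSS} S.~Arora, C.~Lund, R.~Motwani, M.~Sudan, and M.~Szegedy. Proof verification and the hardness of approximation problems. \emph{J. ACM}, 45, 1998.

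\bibitem[Arora et~al.(1999)]{AKK} S.~Arora, D.~Karger, and M.~Karpinski. Polynomial time approximation schemes for dense instances of NP-hard problems. \emph{J. Comput. Syst. Sci.}, 58, 1999.

\bibitem[Austrin and Khot(2011)]{AK} P.~Austrin and S.~Khot. A simple deterministic reduction for the gap minimum distance of code problem. In \emph{ICALP}, 2011.

\bibitem[Bahmani and Romberg(2016)]{BR} S.~Bahmani and J.~Romberg. Phase retrieval meets statistical learning theory: A flexible convex relaxation. arXiv:1610.04210, 2016.

\bibitem[Balan and Wang(2015)]{BW} R.~Balan and Y.~Wang. Invertibility and robustness of phaseless reconstruction. \emph{Appl. Comput. Harmon. Anal.}, 38, 2015.

\bibitem[Bandeira et~al.(2014)]{BCMN} A.~S.~Bandeira, J.~Cahill, D.~G.~Mixon, and A.~A.~Nelson. Saving phase: Injectivity and stability for phase retrieval. \emph{Appl. Comput. Harmon. Anal.}, 37, 2014.

\bibitem[Bhattiprolu(2026)]{Bh} V.~Bhattiprolu. Inapproximability of $L_1\to L_2$ subspace distortion. arXiv:2611.22531, 2026.

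\bibitem[Calabro et~al.(2008)]{CIKP} C.~Calabro, R.~Impagliazzo, V.~Kabanets, and R.~Paturi. The complexity of unique $k$-SAT: An isolation lemma for $k$-CNFs. \emph{J. Comput. Syst. Sci.}, 74, 2008.

\bibitem[Cand\`es et~al.(2013)]{CSV} E.~J.~Cand\`es, T.~Strohmer, and V.~Voroninski. PhaseLift: Exact and stable signal recovery from magnitude measurements via convex programming. \emph{Comm. Pure Appl. Math.}, 66, 2013.

\bibitem[Cand\`es et~al.(2015)]{CLS} E.~J.~Cand\`es, X.~Li, and M.~Soltanolkotabi. Phase retrieval via Wirtinger flow: Theory and algorithms. \emph{IEEE Trans. Inform. Theory}, 61, 2015.

\bibitem[Clauser et~al.(1969)]{CHSH} J.~F.~Clauser, M.~A.~Horne, A.~Shimony, and R.~A.~Holt. Proposed experiment to test local hidden-variable theories. \emph{Phys. Rev. Lett.}, 23, 1969.

\bibitem[Davis et~al.(2021)]{DDW} D.~Davis, M.~D\'iaz, and K.~Wang. Clustering a mixture of Gaussians with unknown covariance. arXiv:2110.01602, 2021.

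\bibitem[Dinur(2016)]{Dinur} I.~Dinur. Mildly exponential reduction from gap-3SAT to polynomial-gap label-cover. ECCC TR16-128, 2016.

\bibitem[Duchi and Ruan(2019)]{DR} J.~C.~Duchi and F.~Ruan. Solving (most) of a set of quadratic equalities: Composite optimization for robust phase retrieval. \emph{Inf. Inference}, 8, 2019.

\bibitem[Eldar and Mendelson(2014)]{EM} Y.~C.~Eldar and S.~Mendelson. Phase retrieval: Stability and recovery guarantees. \emph{Appl. Comput. Harmon. Anal.}, 36, 2014.

\bibitem[Fickus et~al.(2014)]{FMNW} M.~Fickus, D.~G.~Mixon, A.~A.~Nelson, and Y.~Wang. Phase retrieval from very few measurements. \emph{Linear Algebra Appl.}, 449, 2014.

\bibitem[Ghosh et~al.(2020)]{GJJPR} M.~Ghosh, F.~G.~Jeronimo, C.~Jones, A.~Potechin, and G.~Rajendran. Sum-of-squares lower bounds for Sherrington--Kirkpatrick via planted affine planes. In \emph{FOCS}, 2020.

\bibitem[Goldberg and Jerrum(1995)]{GJ} P.~W.~Goldberg and M.~R.~Jerrum. Bounding the Vapnik--Chervonenkis dimension of concept classes parameterized by real numbers. \emph{Machine Learning}, 18, 1995.

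\bibitem[Goldstein and Studer(2018)]{GS} T.~Goldstein and C.~Studer. PhaseMax: Convex phase retrieval via basis pursuit. \emph{IEEE Trans. Inform. Theory}, 64, 2018.

\bibitem[Huang and Li(2026)]{HL} G.~Huang and S.~Li. Low-rank matrix recovery via heavy-tailed quadratic sampling. arXiv:2607.08671, 2026.

\bibitem[Indyk and Szarek(2010)]{IS} P.~Indyk and S.~Szarek. Almost-Euclidean subspaces of $\ell_1^N$ via tensor products: A simple approach to randomness reduction. arXiv:1001.0041, 2010.

\bibitem[Kashin(1977)]{Kashin} B.~S.~Kashin. Diameters of some finite-dimensional sets and classes of smooth functions. \emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 41, 1977.

\bibitem[Ledoux and Talagrand(1991)]{LT} M.~Ledoux and M.~Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.

\bibitem[Manurangsi and Raghavendra(2017)]{MR} P.~Manurangsi and P.~Raghavendra. A birthday repetition theorem and complexity of approximating dense CSPs. In \emph{ICALP}, 2017.

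\bibitem[Mulmuley et~al.(1987)]{MVV} K.~Mulmuley, U.~V.~Vazirani, and V.~V.~Vazirani. Matching is as easy as matrix inversion. \emph{Combinatorica}, 7, 1987.

\bibitem[Papadimitriou and Yannakakis(1991)]{PY} C.~H.~Papadimitriou and M.~Yannakakis. Optimization, approximation, and complexity classes. \emph{J. Comput. Syst. Sci.}, 43, 1991.

\bibitem[Paradise(2021)]{Paradise} O.~Paradise. Smooth and strong PCPs. \emph{Comput. Complexity}, 30, 2021.

\bibitem[Plan and Vershynin(2014)]{PV} Y.~Plan and R.~Vershynin. Dimension reduction by random hyperplane tessellations. \emph{Discrete Comput. Geom.}, 51, 2014.

\bibitem[Sahinoglou and Cabrera(1991)]{SC} H.~Sahinoglou and S.~D.~Cabrera. On phase retrieval of finite-length sequences using the initial time sample. \emph{IEEE Trans. Circuits Syst.}, 38, 1991.

\bibitem[Ta-Shma(2015)]{TS} N.~Ta-Shma. A simple proof of the isolation lemma. ECCC TR15-080, 2015.

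\bibitem[Vapnik and Chervonenkis(1971)]{VC} V.~N.~Vapnik and A.~Ya.~Chervonenkis. On the uniform convergence of relative frequencies of events to their probabilities. \emph{Theory Probab. Appl.}, 16, 1971.

\bibitem[Zadik et~al.(2022)]{ZSWB} I.~Zadik, M.~J.~Song, A.~S.~Wein, and J.~Bruna. Lattice-based methods surpass sum-of-squares in clustering. In \emph{COLT}, 2022.

\end{thebibliography}
\end{document}
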